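\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\define}[1]{{\bfseries\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Schur-finite elements and virtual splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazza and Weibel conjectured a `virtual splitting principle': every Schur-finite element of a $\lambda$-ring becomes a difference of sums of line elements in some larger $\lambda$-ring. We show that this is false. It fails for the standard representation of the supergroup $\SL(1|1)$, in the direct-sum Grothendieck ring of the category of representations. We then determine how much of the principle survives. It holds for all elements bounded by a given partition precisely when that partition is a hook. In general it holds modulo a nilpotent ideal, and for rectangular bounds we find the best possible exponent of nilpotence.
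\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The splitting principle lets us compute with a vector bundle as though it were a sum of line bundles. Its algebraic core is a statement about $\lambda$-rings. Call an element $\ell$ of a $\lambda$-ring a \define{line element} if $\lambda^k(\ell) = 0$ for all $k \ge 2$. If the power series
\[
    \lambda_t(x) = \sum_{k \ge 0} \lambda^k(x)\, t^k
\]
is a polynomial, then $x$ is a sum of line elements in some larger $\lambda$-ring \cite{AtiyahTall}.

Vector bundles are far from the only source of $\lambda$-rings. Following Baez, Moeller and Trimble \cite{BMT}, a \define{2-rig} is a symmetric monoidal category, linear over a field of characteristic zero, in which finite direct sums exist and idempotents split. Every partition $\mu$ gives a Schur functor $S_\mu$ on every 2-rig $\C$, and these functors make the direct-sum Grothendieck ring $K(\C)$ into a $\lambda$-ring \cite{Heinloth, BMT}. Examples of 2-rigs include:
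\begin{itemize}
    \item the category of finite-dimensional super vector spaces,
    \item the category of finite-dimensional representations of a supergroup,
    \item the category of Chow motives with rational coefficients,
    \item Voevodsky's category of geometric motives with rational coefficients.
\end{itemize}
In all these there are objects with no vanishing exterior power, so the splitting principle does not apply to them.

Two weaker finiteness conditions take its place. An object is `Kimura-finite' if it is the sum of an object killed by an exterior power and an object killed by a symmetric power \cite{Kimura, Andre}. It is `Schur-finite' if it is killed by some Schur functor \cite{Deligne, Mazza}. The second condition is strictly weaker than the first. Mazza and Weibel \cite{MazzaWeibel} carried it over to $\lambda$-rings, on whose elements any symmetric function can be evaluated.

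\begin{defn}
\label{def:main}
    Let $x$ be an element of a $\lambda$-ring $R$. A partition $\pi$ is a \define{bound} for $x$ if $s_\mu(x) = 0$ for every partition $\mu \supseteq \pi$, where $s_\mu$ is the Schur function. We say $x$ is \define{Schur-finite} if it has a bound. We say $x$ \define{splits virtually} if $R$ is contained in a $\lambda$-ring having line elements $u_i$, $v_j$ with
    \[
        x = u_1 + \cdots + u_m - v_1 - \cdots - v_n .
    \]
\end{defn}

The class of a Kimura-finite object splits virtually, and anything that splits virtually is Schur-finite. Mazza and Weibel proposed that, once we are allowed to enlarge the ring, the gap between the two conditions closes.

\begin{conj*}[Virtual splitting principle {\cite[Sec.\ 4]{MazzaWeibel}}]
    Every Schur-finite element of a $\lambda$-ring splits virtually.
\end{conj*}

They proved this for reduced $\lambda$-rings; see \cite{Whistler} for a recent account of this circle of results. The conjecture bears on the rationality of the zeta function $\zeta_X(t) = \sum_k [\Sym^k X]\, t^k$ of an object $X$. For Kimura-finite $X$ this is a quotient of polynomials with constant term $1$ \cite{Andre}. For Schur-finite $X$, Kimura, Kimura and Takahashi \cite{KKT} showed that it is `determinantally rational' in the sense of Larsen and Lunts \cite{LarsenLunts}, but need not be such a quotient over $K(\C)$ itself. The conjecture predicts that enlarging $K(\C)$ always cures this.

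We disprove the conjecture, and then find what is true instead.
\begin{itemize}
    \item The class of the standard representation of $\SL(1|1)$ has bound $(2,2)$ but does not split virtually. Its zeta function is irrational over every commutative ring containing the Grothendieck ring.
    \item All elements with bound $\pi$ split virtually if and only if $\pi$ is a hook.
    \item If $x \in R$ is bounded by the rectangle with $a+1$ rows and $b+1$ columns, then $x$ splits virtually in $R/N$ for a $\lambda$-ideal $N$ with $N^{\min(a,b)+1} = 0$. This exponent cannot be lowered.
\end{itemize}

We use the language of \cite{BMT}, where the operations on 2-rigs and $\lambda$-rings are studied through the free objects that represent them, and negatives are supplied by odd objects. The free $\lambda$-ring on one generator is a `plethory', and this lets us build a universal virtual splitting of any element as a tensor product of ordinary rings. The conjecture then becomes a question about linear recurrences, with no $\lambda$-operations left in it. Odd objects provide the counterexample. The same authors have proposed a splitting principle for objects of 2-rigs \cite{BMT2}. That is a different question, about objects killed by an exterior power, and we do not address it.

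\subsection*{Outline of the paper}

Section \ref{sec:schur} collects the facts we need about $\lambda$-rings and Schur functions.

In Section \ref{sec:universal} we construct the universal virtual splitting. Theorem \ref{thm:criterion} says that $x$ splits virtually if and only if $\lambda_t(x)$ becomes rational over some larger commutative ring.

Section \ref{sec:counter} gives the counterexample, Theorem \ref{thm:counter}. It rests on the behavior of tensor products of two-dimensional representations of $\SL(1|1)$.

Section \ref{sec:survives} contains the positive results. We classify the bounds for which the principle holds in Theorem \ref{thm:hooks}, prove the principle modulo a nilpotent ideal in Theorem \ref{thm:nilpotent}, and show in Theorem \ref{thm:sharp} that our exponent is optimal.

\subsection*{Notation}

Rings are commutative and unital, and `$\lambda$-ring' means `special $\lambda$-ring'. We reserve the letter $\lambda$ for the operations and write $\mu, \pi, \rho$ for partitions. The conjugate of $\mu$ is $\mu'$, containment of Young diagrams is $\mu \supseteq \pi$, and $(b^a)$ is the rectangle with $a$ rows of length $b$. A \define{hook} is a partition $(a+1,1^b)$ with $a, b \ge 0$. Every nonempty partition is either a hook or contains $(2,2)$.

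\section{Schur-finite elements}
\label{sec:schur}

Nothing in this section is new. We recall first how symmetric functions act, and then how Schur functions behave on a difference of sums of line elements.

\subsection{The free $\lambda$-ring}
\label{sec:free}

Let $\Lambda = \Z[e_1, e_2, \dots]$ be the ring of symmetric functions, with complete symmetric functions $h_k$ and Schur functions $s_\mu$. We use three facts, for which see \cite{Knutson, BMT}.
\begin{enumerate}
    \item $\Lambda$ is the free $\lambda$-ring on $e_1$. Thus each element $x$ of a $\lambda$-ring $R$ determines a map of $\lambda$-rings $\Lambda \to R$, written $f \mapsto f(x)$, and $e_k(x) = \lambda^k(x)$.
    \item $\lambda$-rings are the coalgebras of a comonad on the category of rings, namely the big Witt comonad represented by $\Lambda$. So colimits of $\lambda$-rings are computed on underlying rings. In particular, given maps of $\lambda$-rings $\Lambda \to R$ and $\Lambda \to R'$, the ring $R \otimes_\Lambda R'$ is a $\lambda$-ring, and the maps from $R$ and $R'$ into it are maps of $\lambda$-rings.
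    \item $\Lambda$ is the Grothendieck ring of the free 2-rig on one object. For an object $X$ of any 2-rig $\C$, the map $\Lambda \to K(\C)$ determined by $[X]$ sends $s_\mu$ to $[S_\mu X]$. In particular $\lambda^k[X] = [\ext^k X]$.
\end{enumerate}

For a partition $\pi$, let $I_\pi \subseteq \Lambda$ be the span of the $s_\mu$ with $\mu \supseteq \pi$. By Pieri's rule this is an ideal. An element $x$ has bound $\pi$ when $f(x) = 0$ for all $f \in I_\pi$. Any partition containing a bound is again a bound.

\subsection{Differences of line elements}

The polynomial ring
\[
    L_{a,b} = \Z[u_1, \dots, u_a, v_1, \dots, v_b]
\]
has a $\lambda$-ring structure in which the variables are line elements. The element $\sum u_i - \sum v_j$ determines a map of $\lambda$-rings $\phi_{a,b} \maps \Lambda \to L_{a,b}$, given by
\begin{equation}
\label{eq:phi}
    \sum_{k \ge 0} \phi_{a,b}(e_k)\, t^k = \frac{\prod_{i=1}^a (1 + u_i t)}{\prod_{j=1}^b (1 + v_j t)} .
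\end{equation}
Its image lies in the subring $E_{a,b}$ of polynomials that are symmetric in the $u_i$ and, separately, in the $v_j$. The following formulas are due to Berele and Regev \cite{BereleRegev}; see also \cite[Ch.\ I, Sec.\ 3, Ex.\ 23]{Macdonald}.

\begin{lem}
\label{lem:BR}
    Let $\mu$ be a partition.
    \begin{enumerate}
        \item If $\mu \supseteq ((b+1)^{a+1})$, then $\phi_{a,b}(s_\mu) = 0$.
        \item If $\mu \supseteq (b^a)$ but $\mu \not\supseteq ((b+1)^{a+1})$, then
        \[
            \phi_{a,b}(s_\mu) = (-1)^{|\beta|}\, s_\alpha(u)\, s_\beta(v) \prod_{i,j} (u_i - v_j),
        \]
        where $\alpha = (\mu_1 - b, \dots, \mu_a - b)$ and $\beta = (\mu'_1 - a, \dots, \mu'_b - a)$.
    \end{enumerate}
\end{lem}

The first part has a counterpart for objects: a super vector space of dimension $(a|b)$ is killed by $S_\mu$ whenever $\mu \supseteq ((b+1)^{a+1})$ \cite[Cor.\ 1.9]{Deligne}.

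\section{The universal virtual splitting}
\label{sec:universal}

It helps to recall why the ordinary splitting principle is true. If $\lambda_t(x)$ is a polynomial of degree at most $m$, we adjoin elements $u_1, \dots, u_m$ subject to $\lambda_t(x) = \prod (1 + u_i t)$ and declare them to be line elements. Two things then need checking: that the result is a $\lambda$-ring, and that it contains $R$. The first is formal. The second has nothing to do with $\lambda$-operations, since it only asks us to factor a polynomial. We now run the same argument with a denominator.

\begin{defn}
    A power series $F$ over a ring $A$ is \define{rational of type $(m,n)$} if $gF = f$ for some $f, g \in A[t]$ with $g(0) = 1$, $\deg f \le m$ and $\deg g \le n$. It is \define{rational} if it is rational of some type.
\end{defn}

Given an element $x$ of a $\lambda$-ring $R$, set
\[
    R_{m,n} = R \otimes_\Lambda L_{m,n},
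\]
where $\Lambda$ maps to $R$ by evaluation at $x$ and to $L_{m,n}$ by $\phi_{m,n}$. By Section \ref{sec:free} this is a $\lambda$-ring, in which the $u_i$ and $v_j$ are line elements and $x = \sum u_i - \sum v_j$. We define the \define{obstruction ideal} to be
\[
    N_{m,n}(x) = \ker(R \to R_{m,n}).
\]
It is a $\lambda$-ideal, being the kernel of a map of $\lambda$-rings. The $\lambda$-ring $R/N_{m,n}(x)$ embeds in $R_{m,n}$, so the image of $x$ in this quotient splits virtually.

\begin{thm}
\label{thm:criterion}
    For an element $x$ of a $\lambda$-ring $R$, the following are equivalent:
    \begin{enumerate}
        \item $x$ splits virtually;
        \item $\lambda_t(x)$ is rational over some ring containing $R$ as a subring;
        \item $N_{m,n}(x) = 0$ for some $m$ and $n$.
    \end{enumerate}
\end{thm}

The ring in (2) need not be a $\lambda$-ring, and the numerator and denominator need not be related to the $\lambda$-operations in any way. The theorem rests on the following lemma.

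\begin{lem}
\label{lem:kernel}
    Let $\theta \maps R \to A$ be a ring homomorphism such that the image of $\lambda_t(x)$ in $A[[t]]$ is rational of type $(m,n)$. Then $\theta$ kills $N_{m,n}(x)$.
\end{lem}

\begin{proof}
    Write $g \cdot \theta(\lambda_t(x)) = f$ as in the definition. Both $f$ and $g$ have constant term $1$, so $T^m f(-1/T)$ and $T^n g(-1/T)$ are monic polynomials in $T$. Adjoining a root of a monic polynomial of positive degree gives a free extension with $1$ as a basis element. Doing this repeatedly, we obtain a ring $A' \supseteq A$ over which
    \[
        f = \prod_{i=1}^m (1 + \bar u_i t), \qquad g = \prod_{j=1}^n (1 + \bar v_j t).
    \]
    Define a ring homomorphism $L_{m,n} \to A'$ by $u_i \mapsto \bar u_i$ and $v_j \mapsto \bar v_j$. By \eqref{eq:phi}, the two composites
    \[
        \Lambda \to R \to A', \qquad \Lambda \to L_{m,n} \to A'
    \]
    agree on every $e_k$, so they are equal. Thus $R \to A'$ factors through $R_{m,n}$ and kills $N_{m,n}(x)$. Since $A \to A'$ is injective, so does $\theta$.
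\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
    If $x = \sum u_i - \sum v_j$ for line elements $u_i, v_j$ in a larger $\lambda$-ring, then $\lambda_t(x) \prod (1 + v_j t) = \prod (1 + u_i t)$ there. So (1) implies (2). Applying Lemma \ref{lem:kernel} to an inclusion shows that (2) implies (3). If (3) holds, then $R_{m,n}$ is a $\lambda$-ring containing $R$ of the kind required in (1).
\end{proof}

\section{The counterexample}
\label{sec:counter}

Where should we look for a counterexample? The universal element with bound $(2,2)$ is of no use, since Lemma \ref{lem:BR} shows that $\phi_{1,1}$ embeds $\Lambda/I_{(2,2)}$ in $L_{1,1}$. The conjecture can only fail because this embedding does not survive base change. Theorem \ref{thm:criterion} suggests how to arrange that. The coefficients of a rational series obey a linear recurrence, so an element that annihilates a long enough run of them must annihilate the next one too. We shall find elements that annihilate all the $\lambda^k(x)$ with $k \ge 1$ except one.

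Fix a field of characteristic zero. The Lie superalgebra $\mathfrak{sl}(1|1)$ has a basis consisting of a central even element $Z$ and two odd elements $Q_+, Q_-$. A representation is a super vector space with operators obeying
\[
    Q_+^2 = Q_-^2 = 0, \qquad Q_+ Q_- + Q_- Q_+ = Z.
\]
Let $\Rep$ be the category of representations of $\SL(1|1)$. Concretely, its objects are the finite-dimensional representations of $\mathfrak{sl}(1|1)$ on which $Z$ is diagonalizable with integer eigenvalues, and its morphisms are the even intertwiners. It is a 2-rig, with the symmetry of super vector spaces and with
\[
    Q_\pm (p \otimes q) = Q_\pm p \otimes q + (-1)^{|p|}\, p \otimes Q_\pm q .
\]
Every object has a dual. Let $\Pi$ be the odd line with trivial action, and write $\Pi M$ for $\Pi \otimes M$.

For an integer $z \ne 0$, let $V_z$ be the representation with an even basis vector $v$ and an odd basis vector $w$, on which $Z$ acts as $z$ and
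\[
    Q_+ v = 0, \qquad Q_- v = w, \qquad Q_+ w = z v, \qquad Q_- w = 0.
\]
The \define{standard representation} is $X = V_1$.

\begin{thm}
\label{thm:counter}
    The element $x = [X] \in K(\Rep)$ has bound $(2,2)$ and does not split virtually. Moreover, let $A$ be any ring containing $K(\Rep)$, let $F$ be either $\lambda_t(x)$ or $\zeta_X(t)$, and suppose $gF = f$ with $f, g \in A[t]$. Then some nonzero element of $A$ annihilates $g$.
\end{thm}

Larsen and Lunts \cite{LarsenLunts} call a series `globally rational' if it is the unique solution of an equation $gF = f$ with $f$ and $g$ polynomials. So the theorem says that $\zeta_X(t)$ is not even globally rational, over any extension of the Grothendieck ring.

We prepare for the proof with three lemmas. The tensor products they describe are well known for $\mathfrak{gl}(1|1)$; see for example \cite{GQS}. We pass to $\mathfrak{sl}(1|1)$ so that the two summands in Lemma \ref{lem:generic} differ only in parity.

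\begin{lem}
\label{lem:clifford}
    Suppose $Z$ acts on $M \in \Rep$ as a nonzero scalar $z$, and the kernel of $Q_+$ on $M$ has dimension $(p|q)$. Then $M \cong V_z^{\oplus p} \oplus (\Pi V_z)^{\oplus q}$.
\end{lem}

\begin{proof}
    Let $H$ be the kernel of $Q_+$. For $h \in H$ we have $Q_+ Q_- h = z h$, so $Q_-$ is injective on $H$ and $H \cap Q_- H = 0$. For any $y \in M$ we have
    \[
        z y = Q_+ Q_- y + Q_- Q_+ y \in H + Q_- H.
    \]
    Thus $M = H \oplus Q_- H$. For each vector $h$ in a homogeneous basis of $H$, the span of $h$ and $Q_- h$ is a copy of $V_z$ if $h$ is even, and of $\Pi V_z$ if $h$ is odd.
\end{proof}

For the next two lemmas, let $v, w$ be the basis of $V_y$ and $v', w'$ the basis of $V_z$. The odd operators act on $V_y \otimes V_z$ as follows:
\begin{equation}
\label{eq:table}
\begin{array}{c|cccc}
        & v \otimes v' & w \otimes w' & w \otimes v' & v \otimes w' \\ \hline
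    Q_+ & 0 & y\, v \otimes w' - z\, w \otimes v' & y\, v \otimes v' & z\, v \otimes v' \\
    Q_- & w \otimes v' + v \otimes w' & 0 & -\, w \otimes w' & w \otimes w'
\end{array}
\end{equation}

\begin{lem}
\label{lem:generic}
    If $y$, $z$ and $y+z$ are nonzero, then $V_y \otimes V_z \cong V_{y+z} \oplus \Pi V_{y+z}$.
\end{lem}

\begin{proof}
    By \eqref{eq:table}, the kernel of $Q_+$ is spanned by the even vector $v \otimes v'$ and the odd vector $z\, w \otimes v' - y\, v \otimes w'$. Now apply Lemma \ref{lem:clifford}.
\end{proof}

When $y + z = 0$, this symmetry between even and odd is broken.

\begin{lem}
\label{lem:special}
    For $n \ge 1$, let $P_n = V_{-n} \otimes V_n$. Then $[P_n] \ne [\Pi P_n]$ in $K(\Rep)$.
\end{lem}

\begin{proof}
    For $M \in \Rep$, consider the space of vectors killed by both $Q_+$ and $Q_-$, and let $\iota(M)$ be its even dimension minus its odd dimension. This is additive on direct sums, so it defines a group homomorphism $\iota \maps K(\Rep) \to \Z$. Also $\iota(\Pi M) = -\iota(M)$.

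    Take $y = -n$ and $z = n$ in \eqref{eq:table}. An even vector killed by $Q_+$ is a multiple of $v \otimes v'$, and $Q_-$ does not kill $v \otimes v'$. An odd vector killed by $Q_-$ is a multiple of $w \otimes v' + v \otimes w'$, and $Q_+$ does kill this vector. So $\iota(P_n) = -1$, while $\iota(\Pi P_n) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
    Since $X$ has dimension $(1|1)$, we have $S_\mu X = 0$ for all $\mu \supseteq (2,2)$. Thus $x$ has bound $(2,2)$.

    Write $F = \sum_k c_k t^k$, so that $c_k$ is the class of $\ext^k X$ or of $\Sym^k X$. For $k \ge 1$ each of these representations has dimension $(1|1)$, and $Z$ acts on it as $k$. By Lemma \ref{lem:clifford}, $c_k$ is therefore $[V_k]$ or $[\Pi V_k]$.

    Let $\varepsilon = 1 - [\Pi]$. Since $[\Pi]^2 = 1$, we have $\varepsilon\, [\Pi M] = -\varepsilon\, [M]$ for every $M$. For $n \ge 1$ define
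    \[
        r_n = \varepsilon\, [V_{-n}].
    \]
    Then $r_n c_k = \pm\, \varepsilon\, [V_{-n} \otimes V_k]$ for all $k \ge 1$. Lemma \ref{lem:generic} gives
    \begin{equation}
    \label{eq:zero}
        r_n c_k = \pm\, \varepsilon \big( [V_{k-n}] + [\Pi V_{k-n}] \big) = 0 \qquad \text{for } k \ge 1, \ k \ne n,
    \end{equation}
    while Lemma \ref{lem:special} gives
    \[
        r_n c_n = \pm \big( [P_n] - [\Pi P_n] \big) \ne 0.
    \]

    Now suppose $gF = f$ over $A$, with $g = g_0 + g_1 t + \cdots + g_d t^d$. Choose $n$ greater than both $d$ and the degree of $f$. For $0 \le i \le d$, comparing coefficients of $t^{n+i}$ gives
    \[
        \sum_{j=0}^d g_j\, c_{n+i-j} = 0.
    \]
    All the indices $n+i-j$ are at least $1$. So when we multiply by $r_n$, equation \eqref{eq:zero} removes every term but the one with $j = i$, leaving $g_i \, r_n c_n = 0$. Thus the nonzero element $r_n c_n$ annihilates $g$.

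    In particular $g(0) \ne 1$. So $\lambda_t(x)$ is not rational over any ring containing $K(\Rep)$, and $x$ does not split virtually by Theorem \ref{thm:criterion}.
\end{proof}

This is not a torsion phenomenon. The element $r_n c_n$ is detected by the integer-valued map $\iota$, so the same proof works in $\Q \otimes K(\Rep)$.

\section{What remains of the principle}
\label{sec:survives}

We now ask how far the conjecture is from being true. First we find the bounds for which it holds as stated. Then we measure the obstruction ideal for an arbitrary Schur-finite element.

\subsection{Hooks}

\begin{thm}
\label{thm:hooks}
    Let $\pi$ be a nonempty partition. Every element with bound $\pi$, in every $\lambda$-ring, splits virtually if and only if $\pi$ is a hook. If $x$ has bound $(a+1,1^b)$, then $N_{a+b,\,a}(x) = 0$.
\end{thm}

\begin{proof}
    If $\pi$ is not a hook then it contains $(2,2)$, so it is a bound for the element in Theorem \ref{thm:counter}.

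    Suppose $x \in R$ has bound $(a+1,1^b)$. Pieri's rule gives
    \[
        h_i\, e_{k-i} = s_{(i,1^{k-i})} + s_{(i+1,1^{k-i-1})} \qquad \text{for } 1 \le i < k,
    \]
    and $h_0 e_k = s_{(1^k)}$. So for $k > a$ the following sum telescopes:
    \[
        \sum_{i=0}^a (-1)^i h_i\, e_{k-i} = (-1)^a s_{(a+1,1^{k-a-1})}.
    \]
    When $k > a + b$, the right side vanishes on $x$. Hence
    \[
        \Big( \sum_{i=0}^a (-1)^i h_i(x)\, t^i \Big) \lambda_t(x)
    \]
    is a polynomial of degree at most $a+b$, and $\lambda_t(x)$ is rational of type $(a+b,a)$ over $R$ itself. Lemma \ref{lem:kernel}, applied to the identity map of $R$, shows that $N_{a+b,\,a}(x) = 0$. So $x$ splits virtually.
\end{proof}

\subsection{Splitting modulo a nilpotent ideal}

Every partition fits inside a rectangle, so the next result applies to every Schur-finite element.

\begin{thm}
\label{thm:nilpotent}
    If $x \in R$ has bound $((b+1)^{a+1})$, then
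    \[
        N_{a,b}(x)^{\min(a,b)+1} = 0.
    \]
    Thus, modulo a $\lambda$-ideal with this exponent of nilpotence, $R$ embeds in a $\lambda$-ring where $x$ is a sum of $a$ line elements minus a sum of $b$ line elements.
\end{thm}

By Lemma \ref{lem:BR}, the map $\phi_{a,b}$ makes $E_{a,b}$ into an algebra over
\[
    B_{a,b} = \Lambda / I_{((b+1)^{a+1})}.
\]
If there were a $B_{a,b}$-linear map $E_{a,b} \to B_{a,b}$ sending $1$ to $1$, base change could do no harm. In general there is none, but we can send $1$ to many other elements.

\begin{lem}
\label{lem:conductor}
    For each $c$ in the ideal $\mathfrak{c} = I_{(b^a)} / I_{((b+1)^{a+1})}$ of $B_{a,b}$, there is a $B_{a,b}$-linear map $\tau \maps E_{a,b} \to B_{a,b}$ with $\tau(1) = c$.
\end{lem}

\begin{proof}
    The ideal $\mathfrak{c}$ has as a basis the $s_\mu$ considered in part (2) of Lemma \ref{lem:BR}. The assignment $\mu \mapsto (\alpha,\beta)$ made there is a bijection onto the set of pairs of partitions with at most $a$ and at most $b$ parts, respectively. The products $s_\alpha(u) s_\beta(v)$ for these pairs form a basis of $E_{a,b}$, and $\Delta = \prod_{i,j} (u_i - v_j)$ is not a zero divisor. So $\phi_{a,b}$ induces an isomorphism of $B_{a,b}$-modules
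    \[
        \varphi \maps \mathfrak{c} \xrightarrow{\ \sim\ } \Delta E_{a,b}.
    \]
    Since $\Delta E_{a,b}$ is an ideal of $E_{a,b}$, we may define $\tau(e) = \varphi^{-1}(\varphi(c)\, e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
    Let $s = \min(a,b)$ and $N = N_{a,b}(x)$. For $-1 \le k \le s$, let $\rho_k$ be the rectangle $((b-k)^{a-k})$, and let $J_k$ be the ideal of $R$ generated by the elements $f(x)$ with $f \in I_{\rho_k}$. Then $J_{-1} = 0$ by hypothesis, and $J_s = R$ because $\rho_s$ is empty. We claim that
    \[
        N J_k \subseteq J_{k-1} \qquad \text{for } 0 \le k \le s.
    \]
    This will give $N^{s+1} = N^{s+1} J_s \subseteq J_{-1} = 0$.

    Fix $k$, and write $B = B_{a-k,\,b-k} = \Lambda / I_{\rho_{k-1}}$ and $E = E_{a-k,\,b-k}$. Evaluation at $x$ makes the ring $\bar R = R/J_{k-1}$ into a $B$-algebra. By \eqref{eq:phi}, the image of $\lambda_t(x)$ over the ring $\bar R \otimes_B E$ is rational of type $(a-k,b-k)$, and hence of type $(a,b)$. So Lemma \ref{lem:kernel} shows that
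    \[
        r \otimes 1 = 0 \quad \text{in } \bar R \otimes_B E
    \]
    for every $r \in N$. Given $f \in I_{\rho_k}$, Lemma \ref{lem:conductor} provides a $B$-linear map $\tau \maps E \to B$ sending $1$ to the class of $f$. The map
    \[
        1 \otimes \tau \maps \bar R \otimes_B E \to \bar R
    \]
    sends $r \otimes 1$ to $r f(x)$. Thus $r f(x) \in J_{k-1}$, which proves the claim.
\end{proof}

We recover the theorem of Mazza and Weibel as a special case.

\begin{cor}[\cite{MazzaWeibel}]
    Every Schur-finite element of a reduced $\lambda$-ring splits virtually.
\end{cor}

\subsection{The exponent is optimal}

One might hope to lower the exponent in Theorem \ref{thm:nilpotent} by allowing more line elements. This cannot be done. The examples below adapt to $\lambda$-rings an observation of Larsen and Lunts \cite{LarsenLunts}: multiplying an irrational series by an element of square zero makes its Hankel determinants vanish.

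\begin{thm}
\label{thm:sharp}
    Let $s = \min(a,b) \ge 1$. There is a $\lambda$-ring structure on
    \[
        D = \Q[\eta_1, \dots, \eta_s]/(\eta_1^2, \dots, \eta_s^2)
    \]
    for which $x = \eta_1 + \cdots + \eta_s$ has bound $((b+1)^{a+1})$, while $N_{m,n}(x)^s \ne 0$ for all $m$ and $n$.
\end{thm}

\begin{proof}
    Choose distinct primes $p_1, \dots, p_s$. For $k \ge 1$ define a ring endomorphism $\psi^k$ of $D$ by
    \[
        \psi^k(\eta_i) =
        \begin{cases}
            \eta_i & \text{if } k \in \{1, p_i, p_i^2, \dots\}, \\
            0 & \text{otherwise.}
        \end{cases}
    \]
    Then $\psi^1$ is the identity and $\psi^k \psi^l = \psi^{kl}$. On a $\Q$-algebra, any such family of endomorphisms is the family of Adams operations of a unique $\lambda$-ring structure \cite{Wilkerson}.

    First we check the bound. Expanding a Schur function in power sums gives
    \[
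        s_\mu(x) = \sum_{\rho} \frac{\chi^\mu(\rho)}{z_\rho} \prod_i \psi^{\rho_i}(x),
    \]
    where $\rho$ runs over the partitions of $|\mu|$, $\chi^\mu$ is the irreducible character of the symmetric group, and $z_\rho$ is the order of the centralizer of a permutation of cycle type $\rho$. Each $\psi^k(x)$ lies in the ideal $(\eta_1, \dots, \eta_s)$, whose $(s+1)$st power is zero. So only those $\rho$ with at most $s$ parts contribute. For such $\rho$, the Murnaghan--Nakayama rule gives $\chi^\mu(\rho) = 0$ unless $\mu$ is a union of at most $s$ border strips. A border strip contains at most one box of the main diagonal. Hence $s_\mu(x) = 0$ whenever $\mu \supseteq ((s+1)^{s+1})$, and in particular $((b+1)^{a+1})$ is a bound for $x$.

    Next fix $m$ and $n$, and work in $D_{m,n}$. There $\psi^k(x) = \sum u_i^k - \sum v_j^k$ for all $k \ge 1$. So if we write
    \[
        \prod_{i=1}^m (1 - u_i t) \prod_{j=1}^n (1 - v_j t) = 1 + g_1 t + \cdots + g_d t^d, \qquad d = m+n,
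    \]
    we have the recurrence
    \[
        \psi^k(x) + g_1 \psi^{k-1}(x) + \cdots + g_d \psi^{k-d}(x) = 0 \qquad \text{for } k > d.
    \]
    The powers of $p_1, \dots, p_s$ form a set of density zero, so some $d$ consecutive positive integers avoid them. At these integers $\psi^k(x) = 0$, and the recurrence forces $\psi^k(x) = 0$ in $D_{m,n}$ for all larger $k$. But $\psi^k(x) = \eta_i$ when $k > 1$ is a power of $p_i$. So every $\eta_i$ lies in $N_{m,n}(x)$, and $N_{m,n}(x)^s$ contains the nonzero element $\eta_1 \cdots \eta_s$.
\end{proof}

Taking $s = 1$, we see that the virtual splitting principle already fails for a $\lambda$-ring structure on the dual numbers $\Q[\eta]/(\eta^2)$.

\subsection{Conclusions}

The examples in Theorem \ref{thm:sharp} are built by hand, and one could suspect that they reflect only the generality of the $\lambda$-ring axioms. Theorem \ref{thm:counter} shows otherwise. The category $\Rep$ shares several formal features with categories of motives: its objects have duals, the endomorphisms of its unit form the ground field, and it has a faithful symmetric monoidal functor to super vector spaces. All its objects are Schur-finite. So these properties cannot by themselves imply that zeta functions are rational, even over an extension of the Grothendieck ring. What Schur-finiteness does imply is Theorem \ref{thm:nilpotent}. We make no claim about whether the obstruction ideals vanish for actual motives.

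One quantitative question is left open. For a nonempty partition $\pi$, let $\nu(\pi)$ be the least $e$ such that every element $x$ with bound $\pi$ has $N_{m,n}(x)^e = 0$ for some $m$ and $n$. Let $\delta(\pi)$ be the side of the largest square contained in $\pi$. Theorems \ref{thm:nilpotent} and \ref{thm:sharp} give
\[
    \delta(\pi) \le \nu(\pi) \le \min(\pi_1, \pi'_1).
\]
We have shown that $\nu(\pi) = \delta(\pi)$ for rectangles and for hooks. We do not know whether this holds for every $\pi$.

\end{document}
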